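\documentclass[11pt,leqno]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{propalph}{Proposition}
\renewcommand{\thepropalph}{\Alph{propalph}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Fh}{\operatorname{h}_{\operatorname{F}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Ar}{\mathrm{Ar}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\area}{area}

\title{On the minimum of Faltings' height for curves of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
By a theorem of Deligne, the stable Faltings height of an elliptic curve is smallest when the $j$-invariant is zero. We prove that this curve minimizes the height divided by the genus among curves of all positive genera, and that curves of genus at least two stay at a definite distance from the minimum. In particular, we determine the two smallest values of Faltings' height on principally polarized abelian threefolds.

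The delicate case is that of small genus. It rests on nearly sharp bounds for the Robin constant and for the determinant of the Laplacian of a closed hyperbolic surface. We obtain them by averaging the Green function over disks that have the same area as the surface.
\end{abstract}

\section{Introduction}

This article is about how small the stable Faltings height of a curve can be. Deligne found the minimum~$h_0$ in genus one. The height is additive on products, so $g h_0$ is the height of an abelian variety of dimension~$g$, and the question is whether anything smaller occurs. We answer this question for Jacobians, in every genus.

We first fix the normalization. Let $A$ be an abelian variety of dimension~$g$ over~$\Qbar$, and let~$K$ be a number field over which~$A$ is defined and semistable. Let $\omega_A$ be the $\mathcal{O}_K$-module of invariant $g$-forms on the N\'eron model. For $\sigma\colon K\to\C$, put
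$$ \|\alpha\|_\sigma^2 := \frac{1}{(2\pi)^g}\left|\int_{A_\sigma(\C)}\alpha\wedge\overline{\alpha}\right| . $$
The \emph{stable Faltings height} of $A$ is $\Fh(A):=\widehat{\deg}\,(\omega_A)/[K:\Q]$. Curves are always smooth, projective and connected, and the height~$\Fh(C)$ of a curve~$C$ is that of its Jacobian. Let $E_0$ be the elliptic curve with $j$-invariant zero. Deligne's result~\cite[p.~29]{Del} is that on elliptic curves $\Fh$ attains its minimum exactly at~$E_0$, with value
$$ h_0:=\Fh(E_0)=-0.7487524855\ldots $$

\begin{theo}\label{t:minimum}
For every curve $C$ of genus $g\ge1$ over $\Qbar$,
$$ \Fh(C)\ge g\,h_0+\frac{g-1}{500}. $$
In particular, $\Fh(C)/g\ge h_0$, and equality holds only for $C=E_0$.
\end{theo}

The gap is wider when the genus is large.

\begin{theo}\label{t:linear}
Put $\kappa:=\frac5{24}-\frac12\log(2\pi)=-0.710605\ldots$ For every curve $C$ of genus $g\ge 1$ over~$\Qbar$,
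$$ \Fh(C)\ge \kappa\, g-\frac34 . $$
\end{theo}

For comparison, the genus two curve $y^2+y=x^5$ has height $2\cdot(-0.72625\ldots)$, by Bost, Mestre and Moret-Bailly~\cite{BMM}. We record two consequences. Denote by~$h_1$ the height of the elliptic curve with $j$-invariant~$1$.

\begin{coro}\label{c:threefolds}
The minimum of $\Fh$ on principally polarized abelian threefolds over~$\Qbar$ is~$3h_0$, and it is attained only at~$E_0^3$. The next value is $2h_0+h_1$.
\end{coro}

\begin{coro}\label{c:products}
Let $A$ be a product of $g\ge2$ elliptic curves over $\Qbar$, each of whose $j$-invariants is zero or a root of unity. Then $A$ is not isomorphic to a Jacobian, even as an unpolarized abelian variety. Moreover, every isogeny from~$A$ to a Jacobian has degree at least $\exp(0.076\,g-1.5)$.
\end{coro}

For all abelian varieties, Bost proved that $\Fh(A)\ge-\frac g2\log(2\pi)=-0.9189\ldots\cdot g$, see~\cite{Bost} and the appendix of~\cite{GR}. Wilms recovered this bound for Jacobians from a formula for Faltings' delta invariant~\cite{Wil17}, and he recently obtained a lower bound for the Zhang--Kawazumi invariant that is linear in~$g$~\cite{Wil26}. Together with~\cite{Wil22}, these results already treat large genus. To be precise, if Lemma~\ref{l:phi} below is inserted in the formulas of~\cite{Wil17,Wil22}, one gets $\Fh(C)\ge\kappa g-\frac5{12}\log g-O(1)$, and one gets $\Fh(C)>gh_0$ exactly when $g\ge31$. In genus three this route gives about $-2.55$, whereas $3h_0=-2.246\ldots$ What is new here is therefore the sharp inequality in all of the remaining genera and, in Theorem~\ref{t:linear}, the absence of a logarithmic loss. We do not decide whether $\Fh(A)\ge gh_0$ holds for every abelian variety.

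Let us describe the proof and the plan of the paper. In genus one, Deligne's theorem comes from two facts: the finite places contribute nonnegative terms to the height, and the archimedean term is a function on the moduli space whose minimum can be located. In higher genus, the arithmetic Noether formula gives a similar decomposition, with a normalization~$\delta_*$ of Faltings' delta invariant as archimedean term. We add to it a multiple of the Zhang--Kawazumi invariant~$\varphi$, which is paid for by the self-intersection of the dualizing sheaf. This is recalled in Section~\ref{s:ingredients}. It reduces both theorems to the following statement about Riemann surfaces, as we explain in Section~\ref{s:minimum}.

\begin{propalph}\label{p:local}
Put $c_2:=\frac25$, and $c_g:=\frac{g-1}{2g+1}$ for $g\ge3$. For every compact Riemann surface~$X$ of genus $g\ge2$, the number $\Lambda(X):=\frac1{12}\left(\delta_*(X)+c_g\,\varphi(X)\right)$ satisfies
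$$ \Lambda(X)\ge\max\left\{g\,h_0+\frac{g-1}{500},\ \kappa\,g-\frac34\right\}. $$
\end{propalph}

Following Jorgenson and Kramer~\cite{JK}, we bound~$\delta_*$ in terms of two invariants of the hyperbolic metric: a Robin constant~$a(X)$ and the determinant~$D(X)$ of the Laplacian. In Section~\ref{s:averaging} we bound $a(X)$ from below by averaging the Green function over disks. This is a hyperbolic version of the smearing of charges used by Onsager~\cite{Ons} and by Lieb and Narnhofer~\cite{LN}.

The determinant is treated in Section~\ref{s:determinant}. The usual way of exploiting positivity in the trace formula is to discard nonnegative terms on its two sides, see for example~\cite{FP}. Applied to the heat kernel, this loses too much in small genus. The main point of the proof is that the averaging inequality forces the discarded terms to be large, so that a good part of the loss can be recovered. Here is a sample of the resulting bounds.

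\begin{propalph}\label{p:sample}
Every closed hyperbolic surface $X$ of genus two satisfies $D(X)<4.98$, and every one of genus three satisfies $D(X)<15$.
\end{propalph}

The determinant of the Bolza surface is $4.7227\ldots$~\cite{SU}, so the first bound is within six percent of the best possible. The proof of Proposition~\ref{p:local} is completed in Section~\ref{s:proof}. The only numerical work it needs is the evaluation of some elementary functions.

\section{Arakelov-theoretic and spectral ingredients}\label{s:ingredients}

Throughout, $X$ is a compact connected Riemann surface of genus $g\ge2$, and
$$ n:=g-1 . $$
We denote by $\gamma$ Euler's constant, by $\zeta$ the Riemann zeta function, and by $E_1(x):=\int_x^\infty e^{-t}\dd t/t$ the exponential integral. The Laplacian $\Delta=-\operatorname{div}\operatorname{grad}$ is nonnegative. The $2$-form $\Delta u\dd A$ and the integral $\int|\nabla u|^2\dd A$ do not depend on the choice of a conformal metric.

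\subsection{The invariants $\delta$ and $\varphi$}

Let $\omega_1,\dots,\omega_g$ be a basis of holomorphic $1$-forms on $X$ such that the forms $\nu_{kl}:=\frac i2\,\omega_k\wedge\overline{\omega}_l$ satisfy $\int_X\nu_{kl}=\delta_{kl}$, and put $\mu:=\frac1g\sum_k\nu_{kk}$. The Arakelov--Green function is the symmetric function determined by
$$ \Delta_y\, g_{\Ar}(x,y)\dd A=2\pi(\mu-\delta_x),\qquad \int_Xg_{\Ar}(x,\cdot)\,\mu=0 . $$
The Arakelov metric is the conformal metric whose distance satisfies $g_{\Ar}(x,y)=\log d_{\Ar}(x,y)+o(1)$ as $y\to x$. The Zhang--Kawazumi invariant~\cite{Kaw,Zha10} is
\begin{equation}\label{e:phi}
\varphi(X):=-2\sum_{k,l}\iint_{X\times X}g_{\Ar}(x,y)\,\nu_{kl}(x)\,\overline{\nu_{kl}(y)} .
\end{equation}

Let $\delta(X)$ be Faltings' delta invariant~\cite{Fal84}. By Wentworth's theorem~\cite{Wen},
$$ \delta(X)=(1-g)\,b_0+g\,b_1-6\log\frac{\det'\Delta_{\Ar}}{\area_{\Ar}(X)}, $$
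where $b_0=-24\zeta'(-1)+1-6\log(2\pi)-2\log2$, $b_1=-8\log(2\pi)$, and $\det'$ is the zeta-regularized product of the nonzero eigenvalues. The normalization that suits~$\Fh$ is
\begin{equation}\label{e:delta}
\begin{split}
\delta_*(X)&:=\delta(X)-4g\log(2\pi)+6g\log\pi\\
&\phantom{:}=n\left(24\zeta'(-1)-1-4\log2\right)-6\log\frac{4\pi\det'\Delta_{\Ar}}{\area_{\Ar}(X)} .
\end{split}
\end{equation}

\subsection{Lower bounds through the Noether formula}

\begin{prop}\label{p:global}
Let $C$ be a curve of genus $g\ge2$ with semistable reduction over a number field~$K$. Then
$$ \Fh(C)\ge\frac1{[K:\Q]}\sum_{\sigma\colon K\to\C}\Lambda(C_\sigma). $$
\end{prop}

\begin{proof}
Let $\omega^2$ be the Arakelov self-intersection of the dualizing sheaf of the minimal regular model. For a finite place~$v$, let $\delta_v\ge0$ be the number of singular points of the geometric fiber at~$v$. The Noether formula of Faltings and Moret-Bailly~\cite{Fal84,MB} reads
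$$ 12\,[K:\Q]\,\Fh(C)=\omega^2+\sum_v\delta_v\log Nv+\sum_\sigma\delta_*(C_\sigma). $$
It is usually written with $\delta-4g\log(2\pi)$ in place of $\delta_*$ and with the inner product $\frac i2\int\omega\wedge\overline{\omega}'$. The height attached to that inner product is $\Fh(C)-\frac g2\log\pi$, which accounts for the term $6g\log\pi$ in~\eqref{e:delta}.

Zhang's admissible self-intersection satisfies $\omega_a^2\le\omega^2$~\cite{Zha93}. Moreover,
$$ \omega_a^2\ge c_g\left(\sum_v\varphi(C_v)\log Nv+\sum_\sigma\varphi(C_\sigma)\right), $$
where $\varphi(C_v)$ is Zhang's invariant of the reduction graph. For $g\ge3$ this is~\cite[Theorem~1.2]{Wil22}. For hyperelliptic curves equality holds with the coefficient $\frac{2g-2}{2g+1}$, by~\cite[Corollary~1.3.3]{Zha10}, and this covers $g=2$. Finally, $\varphi(C_v)\ge0$ by Cinkir~\cite[Theorem~2.11]{Cin}.
\end{proof}

\subsection{Review of the hyperbolic Green function and heat kernel}

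From now on $X=\Gamma\backslash\HH$ carries the metric of curvature~$-1$, with distance $d$ and area $V=4\pi n$. Let $0<\lambda_1\le\lambda_2\le\cdots$ be the nonzero eigenvalues of~$\Delta$, with real orthonormal eigenfunctions~$\phi_j$. Put
$$ D(X):={\det}'\Delta,\qquad\Theta(t):=\sum_{j\ge1}e^{-\lambda_jt},\qquad G(x,y):=\sum_{j\ge1}\frac{\phi_j(x)\phi_j(y)}{\lambda_j}. $$
On $\HH$ we use the variable $s:=\sinh^2(d/2)$. On functions that are radial about a point, the area element is $4\pi\dd s$ and $\Delta u=-\left(s(1+s)u'\right)'$. The Green function of~$\HH$ is
\begin{equation}\label{e:GH}
G_\HH=\frac1{4\pi}\log\left(1+\frac1s\right)=-\frac1{2\pi}\log\frac d2+o(1)\qquad\text{as }d\to0 .
\end{equation}
Lift $G$ to $\HH\times\HH$. The difference $F:=G-G_\HH$ is continuous across the diagonal, and $x\mapsto F(x,x)$ is $\Gamma$-invariant. We define the \emph{Robin constant} by
$$ a(X):=\int_XF(x,x)\dd A(x). $$

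The next lemma is a form of~\cite[Theorem~3.8]{JK}. We derive it from~\eqref{e:delta}, since the exact constant matters here.

\begin{lemm}\label{l:hyperbolic}
We have
$$ \delta_*(X)\ge n\left(24\zeta'(-1)-1\right)+6\log n-6\log D(X)+2a(X). $$
\end{lemm}

\begin{proof}
Put $u(x):=\int_XG(x,\cdot)\,\mu$ and $I:=\int_Xu\,\mu$. Then $\int_Xu\dd A=0$, $I\ge0$, and
$$ g_{\Ar}(x,y)=-2\pi\left(G(x,y)-u(x)-u(y)+I\right). $$
Write the Arakelov metric as $e^{2\rho}$ times the hyperbolic one. Letting $y\to x$ and using~\eqref{e:GH}, we get $\rho(x)=-\log2-2\pi\left(F(x,x)-2u(x)+I\right)$. Hence
$$ -\frac1\pi\int_X\rho\dd A\ge4n\log2+2a(X). $$
On the other hand, Polyakov's formula~\cite{OPS} gives
$$ -6\log\frac{\det'\Delta_{\Ar}}{\area_{\Ar}(X)}=-6\log\frac{D(X)}{4\pi n}+\frac1{2\pi}\int_X|\nabla\rho|^2\dd A-\frac1\pi\int_X\rho\dd A . $$
The lemma follows by inserting these two relations in~\eqref{e:delta}.
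\end{proof}

The heat kernel of $\HH$ on the diagonal is $\frac1{2\pi}\int_0^\infty e^{-t(r^2+1/4)}r\tanh(\pi r)\dd r$. We write it as $k(t)/(4\pi)$. An integration by parts gives
\begin{equation}\label{e:k}
k(t)=\frac1t\int_0^\infty e^{-t(r^2+1/4)}\frac{\pi\dd r}{\cosh^2(\pi r)} .
\end{equation}
The measure in~\eqref{e:k} has mass one, and its moments of order $2$, $4$ and $6$ are $\frac1{12}$, $\frac7{240}$ and~$\frac{31}{1344}$. So the first three moments of $r^2+\frac14$ are $\frac13$, $\frac2{15}$ and~$\frac8{105}$. Since $e^{-x}\ge1-x+\frac{x^2}2-\frac{x^3}6$, we obtain
\begin{equation}\label{e:k bounds}
\frac1t-\frac13+\frac t{15}-\frac{4t^2}{315}\le k(t)\le\frac{e^{-t/4}}t .
\end{equation}
The heat kernel $p_t$ of $X$ is the sum over $\Gamma$ of the positive heat kernel of~$\HH$. Therefore
\begin{equation}\label{e:S}
S(t):=\Theta(t)+1-n\,k(t)\ge0,
\end{equation}
and $S(t)$ decays exponentially in $1/t$ as $t\to0$. It follows that
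\begin{equation}\label{e:R}
R(t):=\Theta(t)+1-n\left(\frac1t-\frac13+\frac t{15}-\frac{4t^2}{315}\right)\ge0,
\end{equation}
and that $R(t)=O(t^3)$ as $t\to0$.

\section{The minimum of Faltings' height}\label{s:minimum}

Here we deduce the results of the introduction on heights from Proposition~\ref{p:local}, which is proved in Section~\ref{s:proof}.

\begin{proof}[Proof of Theorems~\ref{t:minimum} and~\ref{t:linear}, assuming Proposition~\ref{p:local}]
For $g=1$ both statements follow from Deligne's theorem. For $g\ge2$, choose a number field over which $C$ has semistable reduction, and apply Proposition~\ref{p:local} to each term of the sum in Proposition~\ref{p:global}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:threefolds}]
A principally polarized abelian threefold $A$ over~$\Qbar$ is a product of canonically polarized Jacobians~\cite{OU}. If one of the curves has genus at least two, then $\Fh(A)\ge3h_0+\frac1{500}$ by Theorem~\ref{t:minimum}. Otherwise $A$ is a product of elliptic curves. Burgos Gil, Menares and Rivera-Letelier proved that every elliptic curve other than~$E_0$ has height at least~$h_1$, and that $0<h_1-h_0<2\cdot10^{-4}$~\cite[Theorem~1 and Corollary~1.1]{BMR}. Both assertions follow.
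\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:products}]
By~\cite[Corollary~6.1]{BMR}, an elliptic curve whose $j$-invariant is a root of unity has height less than $-0.74861$. Thus
$$ \Fh(A)<-0.74861\,g<g\,h_0+\frac g{1000}\le g\,h_0+\frac{g-1}{500}, $$
and $A$ is not a Jacobian, by Theorem~\ref{t:minimum}. If there is an isogeny of degree~$N$ from~$A$ to a Jacobian~$J$, then $\Fh(J)\le\Fh(A)+\frac12\log N$~\cite[Lemma~5]{Fal83}. By Theorem~\ref{t:linear}, we get $\log N\ge2(\kappa+0.74861)\,g-1.5\ge0.076\,g-1.5$.
\end{proof}

\section{Averaging estimates}\label{s:averaging}

In this section we bound the Robin constant from below. For $z$ in $\HH$, let $B_z$ be the disk centered at~$z$ defined by $s\le n$. Its area is~$V$. It does not embed in~$X$, but the argument does not require that. Put
\begin{equation}\label{e:TW}
\begin{split}
T_n&:=\frac2n\int_0^n\log(1+s)\dd s=2\left(1+\frac1n\right)\log(1+n)-2,\\
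W_n&:=1-\frac{\log(1+n)}n+n\log\left(1+\frac1n\right),\qquad A_n:=T_n+W_n .
\end{split}
\end{equation}
We write $x_+:=\max\{x,0\}$.

\begin{prop}\label{p:robin}
We have
$$ a(X)\ge-A_n+\sum_{j\ge1}\frac1{\lambda_j}\left(1-\frac{\lambda_jT_n}2\right)_+^2 . $$
\end{prop}

The proof is given after the following lemma.

\begin{lemm}\label{l:mean}
Let $u\colon\HH\to(-\infty,+\infty]$ be continuous and locally integrable. Suppose that $\Delta u\ge-c$ in the sense of distributions, for a constant~$c$. Then the mean of~$u$ over~$B_z$ is at most $u(z)+c\,T_n/2$.
\end{lemm}

\begin{proof}
The function $q:=\log(1+s)$, centered at $z$, satisfies $\Delta q=-1$ and $q(z)=0$, and its mean over~$B_z$ is~$T_n/2$. Apply the mean value inequality to the superharmonic function $u-cq$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:robin}]
For a function $f$ on $\HH\times\HH$, let $\langle f\rangle_z$ be its mean over $B_z\times B_z$. For fixed $x$ we have
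$$ \Delta_yF(x,y)=-\frac1V+\sum_{\tau\in\Gamma\setminus\{1\}}\delta_{\tau x}\ge-\frac1V , $$
and $F$ is symmetric. Applying Lemma~\ref{l:mean} in each variable in turn, we get
\begin{equation}\label{e:smear}
\langle G\rangle_z-\langle G_\HH\rangle_z\le F(z,z)+\frac{T_n}V .
\end{equation}
We compute the two terms on the left.

Let $v(y)$ be the mean of $G_\HH(\cdot,y)$ over $B_z$. This function is radial about~$z$, it tends to zero at infinity, and $\Delta v$ is $1/V$ times the indicator function of~$B_z$. Hence $-4\pi s(1+s)v'(s)=\min\{s/n,1\}$, and
\begin{equation}\label{e:self}
\begin{split}
\langle G_\HH\rangle_z=\frac1n\int_0^nv(s)\dd s&=v(n)-\frac1n\int_0^ns\,v'(s)\dd s\\
&=\frac1{4\pi}\left(\log\left(1+\frac1n\right)+\frac1{n^2}\int_0^n\frac{s\dd s}{1+s}\right)=\frac{W_n}V .
\end{split}
\end{equation}

For $\lambda>0$, let $\psi_\lambda$ be the radial eigenfunction on $\HH$ with eigenvalue~$\lambda$ and value~$1$ at~$z$, and let $m(\lambda)$ be its mean over~$B_z$. Averaging over the rotations about~$z$ shows that the mean of~$\phi_j$ over~$B_z$ is $m(\lambda_j)\phi_j(z)$. The image in~$X$ of the normalized area measure of~$B_z$ has a bounded density, so Parseval's identity gives
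\begin{equation}\label{e:parseval}
\langle G\rangle_z=\sum_{j\ge1}\frac{m(\lambda_j)^2}{\lambda_j}\,\phi_j(z)^2 .
\end{equation}
The spherical function $\psi_\lambda$ is real and satisfies $|\psi_\lambda|\le1$. Thus $\Delta(-\psi_\lambda)\ge-\lambda$, and Lemma~\ref{l:mean} gives $m(\lambda)\ge1-\lambda T_n/2$. To conclude, insert~\eqref{e:self} and~\eqref{e:parseval} in~\eqref{e:smear}, and integrate over $z$ in~$X$.
\end{proof}

\section{Estimating the determinant from above}\label{s:determinant}

We prove two upper bounds for $D(X)$. The first uses Proposition~\ref{p:robin} and is meant for small genus. The second is cruder, but it is better in large genus.

\subsection{Small genus}

With $T=T_n$, put
\begin{equation}\label{e:LU}
\begin{split}
L_n&:=n\left(\gamma-\log T+\frac T3-\frac{T^2}{30}+\frac{4T^3}{945}\right)-W_n,\\
U_n&:=\left(1+\frac n3\right)(\gamma+\log T)+n\left(\frac1T-\frac T{15}+\frac{2T^2}{315}\right)-\frac{7L_n}{10\,T}.
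\end{split}
\end{equation}

\begin{prop}\label{p:determinant}
We have $\log D(X)\le U_n$.
\end{prop}

We need two lemmas. The first writes both $\log D(X)$ and $a(X)$ in terms of the same nonnegative data.

\begin{lemm}\label{l:cut}
For every $T>0$,
\begin{align}
-\log D(X)&=\int_0^TR(t)\frac{\dd t}t+\sum_{j\ge1}E_1(\lambda_jT)\notag\\
&\qquad-\left(1+\frac n3\right)(\gamma+\log T)-n\left(\frac1T-\frac T{15}+\frac{2T^2}{315}\right),\label{e:cut det}\\
a(X)&=\int_0^TR(t)\dd t+\sum_{j\ge1}\frac{e^{-\lambda_jT}}{\lambda_j}\notag\\
&\qquad-T-n\left(\gamma-\log T+\frac T3-\frac{T^2}{30}+\frac{4T^3}{945}\right).\label{e:cut robin}
\end{align}
\end{lemm}

\begin{proof}
The number $-\log D(X)$ is the derivative at $w=0$ of the continuation of $\frac1{\Gamma(w)}\int_0^\infty t^{w-1}\Theta(t)\dd t$. By~\eqref{e:R}, the integral is equal to
\begin{multline*}
\int_0^Tt^{w-1}R(t)\dd t+\int_T^\infty t^{w-1}\Theta(t)\dd t-\left(1+\frac n3\right)\frac{T^w}w\\
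+n\left(\frac{T^{w-1}}{w-1}+\frac{T^{w+1}}{15(w+1)}-\frac{4T^{w+2}}{315(w+2)}\right).
\end{multline*}
Since $1/\Gamma(w)=w+\gamma w^2+O(w^3)$, we obtain~\eqref{e:cut det}.

For the second identity, write $G=\int_0^\infty(p_t-1/V)\dd t$. By the small time expansion of the heat kernel, $p_t-(4\pi t)^{-1}e^{-d^2/4t}$ is bounded near the diagonal, uniformly for $0<t\le T$. Also, by~\eqref{e:GH},
$$ \int_0^T\frac{e^{-d^2/4t}}{4\pi t}\dd t-G_\HH=\frac{E_1(d^2/4T)}{4\pi}-G_\HH\longrightarrow\frac{\log T-\gamma}{4\pi}\qquad\text{as }d\to0 . $$
Passing to the diagonal by dominated convergence and integrating over~$X$, we get
$$ a(X)=n(\log T-\gamma)+\int_0^T\left(\Theta(t)-\frac nt\right)\dd t+\int_T^\infty\Theta(t)\dd t . $$
In view of~\eqref{e:R}, this is~\eqref{e:cut robin}.
\end{proof}

\begin{lemm}\label{l:E1}
For every $x>0$,
$$ x\,E_1(x)\ge\frac7{10}\left(e^{-x}-\left(1-\frac x2\right)_+^2\right). $$
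\end{lemm}

\begin{proof}
Put $Q:=x^2+4x+2$. The function $E_1(x)-e^{-x}(x+3)/Q$ tends to zero at infinity and has derivative $-4e^{-x}/(xQ^2)$, so it is positive. Hence it is enough to prove the lemma with $E_1(x)$ replaced by $e^{-x}(x+3)/Q$. After multiplying by $10\,Qe^x$, that inequality becomes
\begin{equation}\label{e:poly}
3x^2+2x-14+\frac74\,Q\,e^x\,(2-x)_+^2\ge0 .
\end{equation}
This is clear for $x\ge2$. For $1\le x\le2$ we have $Qe^x\ge14$. With $y:=2-x$, the left side of~\eqref{e:poly} is then at least
$$ 2-14y+3y^2+\frac{49}2y^2=\frac12(7y-2)^2+3y^2\ge0 . $$
For $0<x\le1$ we use $e^x\ge1$, and the left side of~\eqref{e:poly} is at least $\frac x4(7x^3-58x+64)>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:determinant}]
Take $T=T_n$. Comparing~\eqref{e:cut robin} with Proposition~\ref{p:robin}, we find
$$ L_n\le\int_0^TR(t)\dd t+\sum_{j\ge1}\frac1{\lambda_j}\left(e^{-\lambda_jT}-\left(1-\frac{\lambda_jT}2\right)_+^2\right). $$
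Since $R\ge0$, the integral is at most $T\int_0^TR(t)\dd t/t$. By Lemma~\ref{l:E1}, the $j$-th term of the sum is at most $\frac{10}7\,T\,E_1(\lambda_jT)$. Therefore
$$ \int_0^TR(t)\frac{\dd t}t+\sum_{j\ge1}E_1(\lambda_jT)\ge\frac{7L_n}{10\,T}, $$
and the proposition follows from~\eqref{e:cut det}.
\end{proof}

Evaluating~\eqref{e:TW} and~\eqref{e:LU} gives the following values, each with an error smaller than~$10^{-4}$.
\begin{equation}\label{e:table}
\begin{array}{c|cccc}
n&T_n&A_n&L_n&U_n\\\hline
1&0.7726&1.7726&0.0748&1.6045\\
2&1.2958&2.5575&0.1449&2.7077\\
3&1.6968&3.0977&0.2154&3.6066\\
4&2.0236&3.5138&0.2916&4.4317\\
5&2.3002&3.8535&0.3772&5.2207\\
6&2.5405&4.1410&0.4752&5.9892\\
7&2.7530&4.3907&0.5875&6.7451\\
8&2.9438&4.6114&0.7156&7.4929
\end{array}
\end{equation}

\begin{proof}[Proof of Proposition~\ref{p:sample}]
We have $U_1<\log4.98=1.6054\ldots$ and $U_2<\log15=2.7080\ldots$
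\end{proof}

\subsection{Large genus}

\begin{lemm}\label{l:tail}
Put $b:=4\zeta'(-1)-\frac12+\log(2\pi)$. For every $T>0$,
$$ \log D(X)\le nb+\gamma+\log T+\frac{4n\,e^{-T/4}}{T(T+4)} . $$
\end{lemm}

\begin{proof}
Write $\Theta=nk+(S-1)$ in the Mellin transform that defines $\log D(X)$. The contribution of~$nk$ is the identity term in the formula of D'Hoker--Phong and Sarnak, and it is equal to~$nb$, see~\cite{DP,Sar} and also~\cite{Nau}. Treating the other term as in Lemma~\ref{l:cut}, we get
$$ \log D(X)=nb+\gamma+\log T-\int_0^TS(t)\frac{\dd t}t-\int_T^\infty(S(t)-1)\frac{\dd t}t . $$
By~\eqref{e:S} and~\eqref{e:k bounds}, we have $S(t)\ge0$ and $S(t)-1\ge-n\,e^{-t/4}/t$. Finally,
$$ \int_T^\infty\frac{e^{-t/4}}{t^2}\dd t\le\int_T^\infty\frac{e^{-t/4}}{t^2}\cdot\frac{t^2+12t+16}{(t+4)^2}\dd t=\frac{4e^{-T/4}}{T(T+4)} , $$
which completes the proof.
\end{proof}

\section{Proof of Proposition~\ref{p:local}}\label{s:proof}

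We start with a lower bound for $\varphi$. A bound linear in~$g$, obtained from the projection attached to the canonical map, is due to Wilms~\cite{Wil26}, and we claim no novelty for the next lemma. We include a proof because we use its exact value in small genus. Projections of this kind were used as test functions by Bourguignon, Li and Yau~\cite{BLY}. Put $H_g:=\sum_{m=1}^g1/m$.

\begin{lemm}\label{l:phi}
We have
$$ \varphi(X)\ge\frac1{g-1}\sum_{m=1}^{g-1}\frac{(g-m)^2}{m(m+1)}=\frac{g(g+2)-(2g+1)H_g}{g-1}. $$
\end{lemm}

\begin{proof}
In a local coordinate $z=x+iy$, write $\omega_k=f_k\dd z$, and let $f$ be the column vector with entries $f_1,\dots,f_g$. For $1\le m\le g-1$, let $P_m$ be the orthogonal projection of~$\C^g$ onto the span of $f,f',\dots,f^{(m-1)}$. It is independent of the coordinate. It extends smoothly to~$X$, because a meromorphic map from a curve to a Grassmannian is holomorphic. Matrices are given the Hilbert--Schmidt norm.

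Away from the zeros of the Wronskian, let $e_1,\dots,e_g$ be the Gram--Schmidt frame of $f,\dots,f^{(g-1)}$. If $v$ is a holomorphic section of the image of~$P_m$, then $(\partial_{\bar z}P_m)v=0$ and $(\partial_zP_m)v=(1-P_m)v'$. Taking adjoints in the first identity gives $P_m\,\partial_zP_m=0$, and hence $\partial_zP_m=(\partial_zP_m)P_m$. So $\partial_zP_m$ sends $e_m$ to a multiple of~$e_{m+1}$ and kills the other vectors of the frame. In particular, the matrices $\partial_zP_m$ are pairwise orthogonal. By the infinitesimal Pl\"ucker formula,
$$ |\partial_zP_m|^2=\partial_z\partial_{\bar z}\log\left|f\wedge\dots\wedge f^{(m-1)}\right|^2 . $$
Its integral against $\mathrm{d}x\,\mathrm{d}y$ is $\pi$ times the degree of the map to projective space given by $f\wedge\dots\wedge f^{(m-1)}$. The coordinates of this map are sections of the $\frac{m(m+1)}2$-th power of the canonical bundle, so the degree is at most $m(m+1)(g-1)$.

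Put $\alpha_m:=\frac{g-m}{m(m+1)}$ and $\Sigma:=\sum_{m=1}^{g-1}\frac{(g-m)^2}{m(m+1)}$. The matrix-valued function $M:=\sum_m\alpha_m\left(P_m-\frac mg\operatorname{Id}\right)$ is Hermitian and traceless. By the above,
$$ \int_X|\nabla M|^2\dd A=4\sum_m\alpha_m^2\int_X|\partial_zP_m|^2\dd x\dd y\le4\pi(g-1)\,\Sigma . $$
Let $u$ be the matrix with entries $u_{kl}:=-\frac1{2\pi}\int_Xg_{\Ar}(\cdot,y)\,\nu_{kl}(y)$. Then $\Delta u_{kl}\dd A=\nu_{kl}-\delta_{kl}\,\mu$ and $\int_Xu_{kl}\,\mu=0$, so~\eqref{e:phi} gives $\varphi(X)=4\pi\int_X|\nabla u|^2\dd A$. The matrix $(\nu_{kl})$ is $gP_1\mu$, and $\tr(P_1P_m)=1$. Therefore
$$ \int_X\langle\nabla u,\nabla M\rangle\dd A=g\int_X\tr(P_1M)\,\mu=\sum_m\alpha_m(g-m)=\Sigma . $$
The Cauchy--Schwarz inequality now gives $\Sigma^2\le(g-1)\,\Sigma\,\varphi(X)$. The closed form of~$\Sigma$ follows from $\frac{(g-m)^2}{m(m+1)}=\frac{g^2}m-\frac{(g+1)^2}{m+1}+1$.
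\end{proof}

By this lemma, $c_g\,\varphi(X)\ge w_g$, where
$$ w_2:=\frac15,\qquad w_g:=\frac{g(g+2)}{2g+1}-H_g=\frac g2+\frac34-\frac3{8g+4}-H_g\quad\text{for }g\ge3 . $$
Together with Lemma~\ref{l:hyperbolic} and the bound $a(X)\ge-A_n$ from Proposition~\ref{p:robin}, this gives
\begin{equation}\label{e:master}
12\Lambda(X)\ge n\left(24\zeta'(-1)-1\right)+6\log n-6\log D(X)-2A_n+w_g .
\end{equation}
We use the values
$$ 24\zeta'(-1)-1=-4.970107\ldots,\qquad12h_0=-8.985029\ldots,\qquad12(\kappa-h_0)=0.45776\ldots $$
The first inequality of Proposition~\ref{p:local} is $12(\Lambda(X)-gh_0)\ge0.024\,n$. We distinguish two cases, according to the genus.

\subsubsection*{Case 1. $2\le g\le9$.}

By~\eqref{e:master} and Proposition~\ref{p:determinant}, we have $12(\Lambda(X)-gh_0)\ge\varepsilon_g+w_g$, where
$$ \varepsilon_g:=n\left(24\zeta'(-1)-1\right)+6\log n-6U_n-2A_n-12\,g\,h_0 . $$
The tightest case is $g=2$. There $T_1=4\log2-2$ and $W_1=1$, and to five decimal places
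$$ T_1=0.77259,\qquad\log T_1=-0.25801,\qquad L_1=0.07481,\qquad U_1=1.60446 . $$
Hence
$$ \varepsilon_2\ge-4.9702-6\cdot1.6045-2\cdot1.7726+17.9700=-0.1724, $$
and $\varepsilon_2+w_2\ge0.0276>0.024$. For the other genera, \eqref{e:table} gives the following lower bounds.
$$
\begin{array}{c|ccccccc}
g&3&4&5&6&7&8&9\\\hline
\varepsilon_g\ge&-0.19&-0.22&-0.26&-0.32&-0.40&-0.49&-0.61\\
w_g\ge&0.30&0.58&0.89&1.24&1.60&1.98&2.38
\end{array}
$$
In each column the sum exceeds $0.024\,(g-1)$. This proves the first inequality. The second follows from it, because $(\kappa-h_0)\,g<\frac34$ for $g\le9$.

\subsubsection*{Case 2. $g\ge10$.}

Now $n\ge9$. Since $n\log(1+1/n)\le1$, we have $A_n\le(2+1/n)\log(1+n)$, and so
$$ 2A_n\le4\log n+4\log\left(1+\frac1n\right)+\frac{2\log(1+n)}n\le4\log n+0.934 . $$
The sequence $H_g-\log g$ is decreasing, and it is less than $0.627$ at $g=10$. Thus
$$ w_g\ge\frac g2-\log g+0.087\ge\frac g2-\log n-0.019 . $$
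We insert these bounds and Lemma~\ref{l:tail} in~\eqref{e:master}. Note that
$$ 24\zeta'(-1)-1-6b=2-6\log(2\pi)=12\kappa-\frac12 $$
and that $6\log(2\pi)-2-6\gamma-0.953>4.61$. We conclude that for every $T>0$,
\begin{equation}\label{e:large}
12\left(\Lambda(X)-\kappa g\right)\ge4.61+\log n-6\log T-\frac{24\,n\,e^{-T/4}}{T(T+4)} .
\end{equation}

First take $T=4\log n\ge8.78$. The last fraction in~\eqref{e:large} is then less than~$0.22$. Since $x-6\log x\ge6-6\log6$ for $x>0$, we get
$$ 12\left(\Lambda(X)-\kappa g\right)\ge4.61-6\log4+6-6\log6-0.22>-9 . $$
This is the second inequality of Proposition~\ref{p:local}.

Next take $T=2x$, with $x:=n^{1/3}$. The last fraction in~\eqref{e:large} becomes $6x^2e^{-x/2}/(x+2)$. It is largest at $x=\sqrt8$, where it is less than~$2.42$. Hence $12(\Lambda(X)-\kappa g)\ge-\log n-1.97$, and
$$ 12\left(\Lambda(X)-gh_0\right)-0.024\,n\ge0.433\,n-\log n-1.513 . $$
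The right side is positive at $n=9$ and increasing for $n\ge9$. This gives the first inequality and completes the proof of Proposition~\ref{p:local}.

\end{document}
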